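# A short proof that higher-rank graph algebras are iterated Cuntz–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher proved that the $C^*$-algebra of a locally convex, finitely aligned $k$-graph is a Cuntz–Pimsner algebra over the algebra of the $(k-1)$-graph obtained by deleting one colour. Most of his proof is a computation of generators for Katsura's ideal. We give a short direct proof that needs no such computation. It also shows that local convexity is needed only to identify the coefficient algebra.

## 1. Introduction

Let $\Lambda$ be a finitely aligned $k$-graph, and let $B=C^*(\Lambda)$, with generators $s_\lambda$. Fix $i\in\{1,\dots,k\}$ and write $|\lambda|=d(\lambda)_i$. The paths with $|\lambda|=0$ form a $(k-1)$-graph $\Gamma$, denoted $\Lambda^i$ in [F1]. Put
$$
X_n=\overline{\operatorname{span}}\{s_\lambda s_\mu^*:\ |\lambda|=n,\ |\mu|=0\}\subseteq B,\qquad A=X_0,\qquad X=X_1 .
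$$
We check in Section 3 that $X$ is a $C^*$-correspondence over $A$, and that multiplication is an isomorphism $X^{\otimes n}\to X_n$. Call its inverse $\Omega_n$. Let $(j_X,j_A)$ be the universal covariant representation of $X$ in $\mathcal O_X$.

**Theorem.** *Let $\Lambda$ be a finitely aligned $k$-graph.*

**(a)** *The inclusions of $X$ and $A$ in $B$ form a Cuntz–Pimsner covariant representation. The elements*
$$u_\lambda=j_X^{\otimes|\lambda|}\big(\Omega_{|\lambda|}(s_\lambda)\big)$$
*form a Cuntz–Krieger $\Lambda$-family. The induced homomorphisms $\mathcal O_X\to C^*(\Lambda)$ and $C^*(\Lambda)\to\mathcal O_X$ are mutually inverse.*

**(b)** *If $\Lambda$ is locally convex, then $s^\Gamma_\lambda\mapsto s_\lambda$ defines an isomorphism $\phi:C^*(\Gamma)\to A$.*

After identifying $C^*(\Gamma)$ with $A$ by (b), part (a) is exactly Fletcher's main theorem [F1, Theorem 4.16]. Since $\Gamma$ inherits local convexity and finite alignment, the theorem can be iterated down to $c_0(\Lambda^0)$.

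**Previous results.** Kumjian, Pask and Sims obtained such an isomorphism for row-finite graphs without sources or sinks [KPS, Remark 6.9]. For row-finite graphs without sources it follows from Fletcher's work on product systems [F2], which builds on Deaconu's [D]. Deaconu, Eryüzlü Paulovicks, Kaliszewski and Quigg recently gave another proof in that case [DEKQ].

To my knowledge, the only proof for all locally convex, finitely aligned graphs is the one in [F1]. It shows that Katsura's ideal $J_X$ is gauge-invariant and applies the classification of gauge-invariant ideals [SWW, Theorem 4.6], which it first refines in an appendix. It then determines generators of $J_X$ and checks covariance on them. The inverse map uses the reduction of the Cuntz–Krieger relation to edges [RSY, Theorem C.1].

**What is new.** The proof below needs none of those steps. The whole analysis of $J_X$ is replaced by one short annihilator argument, Proposition 2. Beyond the basic definitions, we quote only two facts, both also used in [F1]: vertex projections are nonzero, and $k$-graph algebras satisfy the gauge-invariant uniqueness theorem. No uniqueness or structure theorem for Cuntz–Pimsner algebras is used. In addition, (a) holds without local convexity, although $\phi$ may then fail to exist [F1, Remark 4.7].

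**Credit.** The correspondence $X$ and the formula for $u_\lambda$ are Fletcher's. Proposition 2 is motivated by Katsura's co-universal property of $\mathcal O_X$ [K2, §7], and its limit argument adapts the idea of [K1, Proposition 4.9]. The induction in Proposition 3 is a graph version of the one in [Ka], and identity (6) is well known (compare [SWW, Lemma 3.7]). None of these results is assumed.

## 2. Definitions and the two quoted facts

Ideals are closed and two-sided unless stated otherwise.

**Graphs.** A $k$-graph is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\lambda(0,m)$ for this $\mu$, and $v\Lambda^n$ for the set of paths with range $v$ and degree $n$. Put
$$\Lambda^{\min}(\mu,\nu)=\{(\alpha,\beta):\ \mu\alpha=\nu\beta,\ d(\mu\alpha)=d(\mu)\vee d(\nu)\}.$$
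This set is nonempty exactly when $\mu$ and $\nu$ have a common extension.

The graph is *finitely aligned* if all these sets are finite. It is *locally convex* if, for $j\ne l$ and $f\in\Lambda^{e_l}$, the condition $r(f)\Lambda^{e_j}\neq\emptyset$ implies $s(f)\Lambda^{e_j}\ne\emptyset$. A set $E\subseteq v\Lambda$ is *exhaustive* if every path in $v\Lambda$ has a common extension with some member of $E$.

A *Toeplitz–Cuntz–Krieger (TCK) family* $(q_\lambda)$ in a $C^*$-algebra satisfies:

- (TCK1) the $q_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
- (TCK2) $q_\mu q_\nu=q_{\mu\nu}$ whenever $s(\mu)=r(\nu)$;
- (TCK3) $q_\mu^*q_\nu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)}q_\alpha q_\beta^*$.

These relations imply that $q_\lambda^*q_\lambda=q_{s(\lambda)}$, that the projections $q_\lambda q_\lambda^*$ commute, and that they are orthogonal for distinct paths of the same degree. For finite $E\subseteq v\Lambda$, put
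$$\Delta^q(E)=\prod_{\lambda\in E}(q_v-q_\lambda q_\lambda^*),$$
where the empty product is $q_v$. A TCK family is a *Cuntz–Krieger family* if $\Delta^q(E)=0$ for every finite exhaustive $E$. The algebra $C^*(\Lambda)$ is generated by a universal Cuntz–Krieger family $(s_\lambda)$. It carries the gauge action $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$ of $\mathbb T^k$.

We use the following facts, which hold for every finitely aligned graph.

- **(G1)** Every $s_v$ is nonzero [RSY, Proposition 2.12]. Hence $\|s_\lambda\|=1$ for all $\lambda$.
- **(G2)** Every nonzero gauge-invariant ideal of $C^*(\Lambda)$ contains some $s_v$. This is [RSY, Theorem 4.2] applied to the quotient map.

In rank $0$ the algebra is $c_0(\Lambda^0)$, and both facts are trivial.

**Correspondences** (see [K1]). A $C^*$-correspondence over $A$ is a right Hilbert $A$-module $X$ with a homomorphism $\psi:A\to\mathcal L(X)$. A *representation* $(t,\pi)$ in a $C^*$-algebra consists of a linear map $t$ on $X$ and a homomorphism $\pi$ on $A$ such that
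$$t(\psi(a)x)=\pi(a)t(x),\qquad t(xa)=t(x)\pi(a),\qquad t(x)^*t(y)=\pi(\langle x,y\rangle).$$
It induces a homomorphism $t^{(1)}$ on $\mathcal K(X)$ with $t^{(1)}(\Theta_{x,y})=t(x)t(y)^*$. Define two ideals of $A$ by
$$N=\ker\psi,\qquad J_X=\{a\in A:\ \psi(a)\in\mathcal K(X),\ aN=0\}.$$
Ideals are self-adjoint, so $NJ_X=0$ as well. The representation is *(Cuntz–Pimsner) covariant* if $\pi(a)=t^{(1)}(\psi(a))$ for all $a\in J_X$. The algebra $\mathcal O_X$ is generated by a universal covariant representation.

## 3. The correspondence

By the definition of $\Lambda^{\min}$,
$$
|\mu|\le|\nu|\ \text{ and }\ (\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)\quad\Longrightarrow\quad |\alpha|=|\nu|-|\mu|\ \text{ and }\ |\beta|=0. \tag{1}
$$
For $s(\lambda)=s(\mu)$ and $s(\nu)=s(\rho)$, (TCK3) gives
$$(s_\lambda s_\mu^*)(s_\nu s_\rho^*)=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)} s_{\lambda\alpha}s_{\rho\beta}^*.$$
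Together with (1), this yields
$$
X_mX_n\subseteq X_{m+n},\qquad\text{and}\qquad X_m^*X_n\subseteq X_{n-m}\ \text{ if } m\le n. \tag{2}
$$
So $A$ is a $C^*$-subalgebra of $B$, and $X$ is a correspondence over $A$, with both actions given by multiplication and $\langle x,y\rangle=x^*y$. The inclusions $(\iota_X,\iota_A)$ form a representation in $B$, and $N=\{a\in A:aX=0\}$.

A path with $|\lambda|=n\geq1$ factors as $\lambda_1\cdots\lambda_n$ with each $|\lambda_l|=1$. Hence $X_n$ is the closed span of the products $x_1\cdots x_n$ with $x_l\in X$. In particular, $A$ and $X$ generate $B$. The multiplication map $X^{\otimes n}\to X_n$ has dense range and preserves inner products, so it is an isomorphism. Its inverse $\Omega_n$ is the map defined recursively in [F1].

Given a representation $(t,\pi)$ of $X$, put $t_0=\pi$, and for $n\ge1$ put
$$t_n(x_1\cdots x_n)=t(x_1)\cdots t(x_n).$$
Cancelling the factors $t(x)^*t(y)=\pi(x^*y)$ one at a time gives $t_n(\xi)^*t_n(\eta)=\pi(\xi^*\eta)$ for such products $\xi,\eta$. So $t_n$ extends to a well-defined linear contraction on $X_n$, namely $t^{\otimes n}\circ\Omega_n$. The same calculation on products gives, for $\xi\in X_m$ and $\eta\in X_n$,
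$$
t_m(\xi)t_n(\eta)=t_{m+n}(\xi\eta),\qquad\text{and}\qquad t_m(\xi)^*t_n(\eta)=t_{n-m}(\xi^*\eta)\ \text{ if } m\le n. \tag{3}
$$

**Lemma 1.** *For any representation $(t,\pi)$ of $X$, the elements $u_\lambda=t_{|\lambda|}(s_\lambda)$ form a TCK family. They generate the same $C^*$-algebra as $\pi(A)\cup t(X)$.*

*Proof.* Relations (TCK1) and (TCK2) follow at once from (3), as does
$$u_\alpha u_\beta^*=t_{|\alpha|}(s_\alpha s_\beta^*)\qquad\text{when }|\beta|=0. \tag{4}$$
This gives the statement about generation. If $|\mu|\le|\nu|$, then (3), (1) and (4) give
$$u_\mu^*u_\nu=t_{|\nu|-|\mu|}(s_\mu^*s_\nu)=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)}u_\alpha u_\beta^*.$$
The other case of (TCK3) follows by taking adjoints. ∎

## 4. The inclusion is covariant

**Proposition 2.** *The set*
$$R=\{b\in B:\ X^*b=0\ \text{ and }\ Nb=0\}$$
*is zero. Consequently $(\iota_X,\iota_A)$ is covariant.*

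*Proof.* The set $R$ is a right ideal of $B$. Also $AR\subseteq R$, because $X^*A\subseteq X^*$ and $NA\subseteq N$. Put
$$I=\overline{\operatorname{span}}\,(R\cup X_1R\cup X_2R\cup\cdots).$$
This is a right ideal. By (2) and $X^*R=0$, it is stable under left multiplication by $A$, $X$ and $X^*$, so it is an ideal of $B$. The gauge action preserves every $X_n$, hence also $N$, $R$ and $I$. By (G2), it suffices to show that $I$ contains no vertex projection.

Suppose that $s_v\in I$. Since $NR=0$ and $NX=0$, we have $NI=0$. As $s_v^2\neq0$, it follows that $s_v\notin N$. Thus $s_vX\neq0$, so there is an edge $f\in v\Lambda^{e_i}$. Now $s_{s(f)}=s_f^*s_vs_f$ also lies in $I$, and we can repeat the argument at $s(f)$. This produces a path $\mu_m\in v\Lambda^{me_i}$ for every $m\geq1$.

By (2) and $X^*R=0$, left multiplication by $s_{\mu_m}^*$ annihilates $R$, and it annihilates $X_nR$ whenever $n<m$. Since $\|s_{\mu_m}\|=1$, it follows that
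$$\|s_{\mu_m}^*b\|\to0\qquad\text{for every } b\in I.$$
But $\|s_{\mu_m}^*s_v\|=\|s_{\mu_m}^*\|=1$ for all $m$, a contradiction. Hence $I=0$, and so $R=0$.

Now let $a\in J_X$, and put $c=\iota_X^{(1)}(\psi(a))\in\overline{\operatorname{span}}\,XX^*$. For $T\in\mathcal K(X)$ and $x\in X$ we have $\iota_X^{(1)}(T)x=Tx$, as one checks on rank-one operators. So $c^*x=a^*x$ for all $x\in X$, that is, $X^*(a-c)=0$. Moreover $Na=0$ because $a\in J_X$, and $Nc=0$ because $NX=0$. Thus $a-c\in R$, and so $a=c$. ∎

## 5. The inverse map

**Proposition 3.** *If $(t,\pi)$ is covariant, then the family $(u_\lambda)$ of Lemma 1 is a Cuntz–Krieger family.*

*Proof.* It suffices to show that, for every vertex $v$ and every finite $E\subseteq v\Lambda$,
$$\Delta^s(E)=0\quad\Longrightarrow\quad\Delta^u(E)=0.$$
We use induction on an integer $m$ such that $|\lambda|\le m$ for all $\lambda\in E$. If $m=0$, then $\Delta^u(E)=\pi(\Delta^s(E))$ and the claim is clear.

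Let $m\ge1$ and suppose that $\Delta^s(E)=0$. For $q=s$ or $q=u$, put
$$F=\{\lambda(0,e_i):\lambda\in E\setminus\Gamma\},\qquad P^q=q_v-\sum_{f\in F}q_fq_f^*.$$
Since $\Delta^u(E)=\Delta^u(E)u_v$, it is enough to prove that $\Delta^u(E)P^u=0$ and that $\Delta^u(E)u_f=0$ for each $f\in F$.

*First, $\Delta^u(E)P^u=0$.* For $\lambda\in E\setminus\Gamma$ we have $q_\lambda^*P^q=0$, so
$$\Delta^q(E)P^q=\Delta^q(E\cap\Gamma)P^q. \tag{5}$$
Let $a=\Delta^s(E\cap\Gamma)\in A$. Taking $q=s$ in (5) gives $a=\sum_{f\in F}(as_f)s_f^*$. Hence $\psi(a)=\sum_{f\in F}\Theta_{as_f,s_f}$ is compact, and $aN=0$ because $X^*N=(NX)^*=0$. So $a\in J_X$, and covariance gives
$$\pi(a)=\sum_{f\in F}t(as_f)t(s_f)^*=\pi(a)\sum_{f\in F}u_fu_f^*.$$
Since $\pi(a)=\Delta^u(E\cap\Gamma)$, the right side of (5) vanishes for $q=u$, as required.

*Second, $\Delta^u(E)u_f=0$ for $f\in F$.* For $\lambda\in E$, (TCK3) gives
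$$(q_v-q_\lambda q_\lambda^*)q_f=q_f\Big(q_{s(f)}-\sum q_\alpha q_\alpha^*\Big)=q_f\prod\big(q_{s(f)}-q_\alpha q_\alpha^*\big).$$
Here the sum and product run over $(\alpha,\beta)\in\Lambda^{\min}(f,\lambda)$. The last equality holds because these $\alpha$ are distinct and have the same degree. Let $E_f\subseteq s(f)\Lambda$ be the finite set of all $\alpha$ that occur as $\lambda$ ranges over $E$. Then
$$\Delta^q(E)\,q_f=q_f\,\Delta^q(E_f). \tag{6}$$
Taking $q=s$ gives $\Delta^s(E_f)=s_f^*\Delta^s(E)s_f=0$. Each $\alpha\in E_f$ satisfies $|\alpha|=\max(1,|\lambda|)-1\le m-1$ for some $\lambda\in E$. So $\Delta^u(E_f)=0$ by induction, and (6) gives $\Delta^u(E)u_f=0$. ∎

**Proof of Theorem (a).** Proposition 2 gives a homomorphism $\Phi:\mathcal O_X\to B$ with $\Phi j_X=\iota_X$ and $\Phi j_A=\iota_A$. Proposition 3, applied to $(t,\pi)=(j_X,j_A)$, gives a homomorphism $\pi_u:B\to\mathcal O_X$ with $\pi_u(s_\lambda)=u_\lambda$.

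By the definition of $t_n$, the map $\Phi t_n$ is the inclusion of $X_n$ in $B$. Hence $\Phi(u_\lambda)=s_\lambda$, and $\Phi\pi_u=\mathrm{id}_B$. By Lemma 1, $\pi_u$ is surjective. So the two maps are mutually inverse. ∎

## 6. The coefficient algebra

**Proof of Theorem (b).** By (1), $\Gamma^{\min}(\mu,\nu)=\Lambda^{\min}(\mu,\nu)$ for $\mu,\nu\in\Gamma$. So $\Gamma$ is finitely aligned, and $(s_\lambda)_{\lambda\in\Gamma}$ is a TCK $\Gamma$-family. To see that it is a Cuntz–Krieger family, we show that a finite set $E\subseteq v\Gamma$ that is exhaustive in $\Gamma$ is also exhaustive in $\Lambda$.

Let $n=\bigvee_{\eta\in E}d(\eta)$, and let $\lambda\in v\Lambda$. Choose an extension $\lambda'\in\lambda\Lambda$ for which $d(\lambda')\wedge n$ is maximal. Write $\lambda'=\mu\nu$ with $\mu\in\Gamma$ and $d(\nu)\in\mathbb Ne_i$. Since $E$ is exhaustive in $\Gamma$, there are $\eta\in E$ and $(\alpha,\beta)\in\Gamma^{\min}(\mu,\eta)$.

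Suppose that $d(\alpha)_j>0$ for some $j$. Then $j\ne i$, the set $s(\mu)\Lambda^{e_j}$ is nonempty, and
$$d(\lambda')_j=d(\mu)_j<d(\eta)_j\le n_j.$$
Local convexity, applied to the successive edges of $\nu$, gives an edge in $s(\lambda')\Lambda^{e_j}$. Appending this edge to $\lambda'$ increases $d(\lambda')\wedge n$, which contradicts maximality. Hence $\alpha$ is a vertex, and $\lambda'=\eta\beta\nu$ is a common extension of $\lambda$ and $\eta$. So $E$ is exhaustive in $\Lambda$.

The universal property now gives $\phi:C^*(\Gamma)\to B$, with range $A$. This map intertwines the gauge action of $C^*(\Gamma)$ with the restriction of $\gamma$ to $\{z:z_i=1\}$, so its kernel is gauge-invariant. The kernel contains no vertex projection, by (G1) for $\Lambda$. It is therefore zero, by (G2) for $\Gamma$. ∎

## 7. By-products

**Katsura's ideal.** For every finitely aligned $\Lambda$,
$$J_X=A\cap\overline{\operatorname{span}}\,XX^*.$$
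Proposition 2 gives one inclusion. Conversely, an element of the right side acts compactly on $X$ and annihilates $N$. We do not rederive the list of generators in [F1, Proposition 4.14], since the theorem does not need it.

**The exact hypothesis for (b).** The conclusion of (b) holds if and only if every finite exhaustive set of $\Gamma$ is exhaustive in $\Lambda$. Section 6 proves sufficiency. Conversely, suppose that $E\subseteq v\Gamma$ is finite and exhaustive in $\Gamma$, but some $\lambda\in v\Lambda$ has no common extension with any member of $E$. Then $\Delta^s(E)s_\lambda=s_\lambda\neq0$, so $\phi$ does not exist.
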